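# Switching extragradient schemes for stochastic quasiconvex–quasiconcave games: convergence and optimal rates without the Minty condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Sion's minimax theorem, a continuous zero-sum game on compact convex sets has a saddle point if its payoff is quasiconvex for one player and quasiconcave for the other. We study such games when the payoff is smooth and is observed only through samples. The associated variational inequality need not be pseudomonotone or satisfy the Minty condition, and the extragradient scheme can fail. We make three contributions. (i) We give a stochastic approximation scheme that finds a point of residual $\epsilon$ in every such game with $\tilde O(\epsilon^{-4})$ samples, independently of the dimension. For pseudoconvex–pseudoconcave payoffs, it yields almost-sure convergence to the set of saddle points. (ii) Under strong quasiconvexity and quasiconcavity with modulus $\sigma$, condition number $\kappa$ and noise variance $\nu^2$, we locate the saddle point to distance $\epsilon$ with $\tilde O(\kappa+\kappa\nu^2/(\sigma^2\epsilon^2))$ samples. (iii) We prove a matching lower bound for the statistical term. It exceeds the corresponding term for strongly pseudomonotone problems by the factor $\kappa$.

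## 1. Introduction

Let $X\subset\mathbb R^{n_1}$ and $Y\subset\mathbb R^{n_2}$ be compact convex sets, and let $Z=X\times Y$. We consider the stochastic game
$$\min_{x\in X}\max_{y\in Y}\ f(x,y),\qquad f(x,y)\triangleq\mathbb E[f(x,y;\omega)].$$
Write $z=(x,y)$ and $F=(F_1,F_2)\triangleq(\nabla_xf,-\nabla_yf)$. The equilibrium conditions form the stochastic variational inequality
$$\langle F(z^*),z-z^*\rangle\ge0\qquad\forall z\in Z.\tag{1}$$
We measure accuracy by the distance to the solution or by the residual
$$\operatorname{res}(z)\triangleq\operatorname{dist}\big(0,F(z)+N_Z(z)\big),$$
where $N_Z$ is the normal cone. This residual bounds the natural residual $\|z-\Pi_Z(z-F(z))\|$ from above.

Kannan and Shanbhag [1] proved almost-sure convergence of a stochastic extragradient scheme for several classes of pseudomonotone maps. They also obtained an $O(1/K)$ mean-squared error under strong pseudomonotonicity. They closed by asking how stochastic approximation could handle substantially weaker conditions on the map. For two-player zero-sum games, we show that generalized convexity is needed only in each player's own problem.

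### 1.1 Motivation

**(a) Games with pseudoconcave payoffs.** In the pricing and Cournot models of [1], each player's own gradient is pseudomonotone. As noted there, the joint map need not be. General-sum games with this property include bimatrix games, which are PPAD-hard [2]. In the zero-sum case, Sion's theorem [3] supplies a value and optimal strategies, but no stochastic algorithm.

**(b) Fractional payoffs.** Let $f=f_1/f_2$, where $f_1$ is an expectation-valued convex–concave function and $f_2>0$ is affine in each variable separately. Then $f$ is pseudoconvex–pseudoconcave. If $f_1$ is strongly convex–concave, then $f$ satisfies the hypothesis of Section 3. Von Neumann's ratio game is a fractional game of this form, and it can violate the Minty condition [4].

**(c) Failure of the extragradient scheme.** For small $\tau>0$, the payoff
$$f(x,y)=xy+\tau(x^2-y^2)\big(\tfrac12-8x^2y^2\big)\qquad\text{on }[-2,2]^2\tag{2}$$
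is strongly quasiconvex–quasiconcave, with its saddle point at the origin. Even without noise, extragradient iterates with small steps that start outside the disk of radius $3/2$ never enter the unit disk. Example 1 in the Appendix verifies this.

### 1.2 Stochastic approximation schemes

The extragradient method [5] and its mirror-prox form [6] were extended to stochastic monotone problems in [7]. Beyond monotonicity, most analyses use the *Minty condition*: some $z^*$ satisfies $\langle F(z),z-z^*\rangle\ge0$ for all $z\in Z$. This inequality underlies [1], the residual bound of [8], the condition-number bounds of [9], and the deterministic polynomial-time method of [10]. Its weak form $\langle F(z),z-z^*\rangle\ge-\rho\|F(z)\|^2$, with $\rho$ small, permits $\tilde O(\epsilon^{-4})$ samples [11, 12]. A matching lower bound for that class is reported in [13]. Games satisfying Sion's hypotheses can violate both conditions (Example 1).

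A second line of work assumes gradient dominance for each player [4, 14], which quasiconvexity does not imply. For unconstrained problems, strong quasiconvexity does imply a Polyak–Łojasiewicz inequality [15]. Its condition number is of order $\kappa^2$, so the noise-free bound of [14] becomes $\tilde O(\kappa^6)$.

With exact gradients and pseudoconvex–pseudoconcave payoffs, one can nest two normalized gradient methods (see [16]), computing an approximate best response at every outer step. Noise rules this out, since even one best response can then require arbitrarily many samples (Section 3.2). To our knowledge, no dimension-free polynomial sample bound was known under Sion's hypotheses alone.

| Ref. | Requirement | Metric | Oracle calls |
|---|---|---|---|
| [8] | Pseudomonotone | Residual | $\tilde O(\epsilon^{-4})$ |
| [11, 12] | Weak Minty | Residual | $\tilde O(\epsilon^{-4})$ |
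| **Sec. 2** | **Quasiconvex–quasiconcave** | **Residual** | $\tilde O(\epsilon^{-4})$ |
| [1] | Strongly pseudomonotone | Distance | $O(\epsilon^{-2})$ |
| [9] | Strongly pseudomonotone | Distance | $\tilde O(\kappa+\nu^2/(\sigma^2\epsilon^2))$ |
| **Sec. 3** | **Strongly quasiconvex–quasiconcave** | **Distance** | $\tilde O(\kappa+\kappa\nu^2/(\sigma^2\epsilon^2))$ |
| **Sec. 3** | **Same class, any method** | **Distance** | $\Omega(\kappa\nu^2/(\sigma^2\epsilon^2))$ |

*Table 1. Stochastic schemes beyond monotonicity. Bold rows are proved here.*

### 1.3 Contributions and outline

**(i) Convergence under Sion's hypotheses.** Section 2 proves a dimension-free residual bound (Proposition 1) and almost-sure convergence (Corollary 1). At every point, at least one player's gradient satisfies the Minty inequality, and the payoff tells us which one. The scheme keeps that player's moves and undoes the opponent's.

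**(ii) Optimal rate.** Section 3.1 treats the strong case, with constraints (Proposition 2). Without noise, the dependence on $\kappa$ is that of strongly convex–concave games, up to logarithms.

**(iii) Lower bound.** Section 3.2 shows that no method avoids the extra factor $\kappa$ in the statistical term (Proposition 3).

Several tools are borrowed. Switching on a function value goes back to Polyak [17], and searching over a target value is familiar from level methods [18]. We compute proximal points by repeated extrapolation, as in [6], and we use the saddle envelope studied in [19]. We sum noisy increments along a binary tree, as in [20]. The lower bound uses Bernoulli noise of the kind in [21].

## 2. Switching stochastic approximation schemes

### 2.1 Background and assumptions

**Definition 1.** For $\sigma\ge0$, the payoff satisfies $(Q_\sigma)$ if, for all $z=(x,y)\in Z$, $u\in X$ and $w\in Y$,
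$$\begin{aligned}f(u,y)\le f(z)&\implies\langle F_1(z),x-u\rangle\ge\sigma\|x-u\|^2,\\ f(x,w)\ge f(z)&\implies\langle F_2(z),y-w\rangle\ge\sigma\|y-w\|^2.\end{aligned}$$

Condition $(Q_0)$ is equivalent to quasiconvexity in $x$ and quasiconcavity in $y$. For $\sigma>0$, it is the differential form of strong quasiconvexity and quasiconcavity; see [15]. We call $f$ *pseudoconvex–pseudoconcave* if $\langle F_1(z),u-x\rangle\ge0$ implies $f(u,y)\ge f(z)$, and $\langle F_2(z),w-y\rangle\ge0$ implies $f(x,w)\le f(z)$.

**Assumption 1.**

- (A1) $X$ and $Y$ are nonempty, compact and convex, and $\operatorname{diam}Z\le D$.
- (A2) $f$ and each $f(\cdot;\omega)$ are $C^1$ near $Z$, and $F$ is $L$-Lipschitz on $Z$.
- (A3) $\mathbb E[F(z;\omega)]=F(z)$ and $\mathbb E\|F(z;\omega)-F(z)\|^2\le\nu^2$ for all $z\in Z$.
- (A4) $f$ satisfies $(Q_0)$.

An *oracle call* draws a fresh $\omega$ and evaluates $f(\cdot;\omega)$ and $F(\cdot;\omega)$ at two chosen points. Projections are not counted. The constants $L,D,\nu$, and later $\sigma$, are known. Integrating along a segment and using (A3) gives
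$$\operatorname{Var}\big(f(z;\omega)-f(z';\omega)\big)\le\nu^2\|z-z'\|^2.\tag{3}$$

By Sion's theorem, there are $z^*=(x^*,y^*)\in Z$ and $v\in\mathbb R$ with $f(x^*,y)\le v\le f(x,y^*)$ on $Z$. Fix such a point. Condition $(Q_0)$ gives
$$f(z)\ge v\implies\langle F_1(z),x-x^*\rangle\ge0,\qquad f(z)\le v\implies\langle F_2(z),y-y^*\rangle\ge0.\tag{4}$$
This replaces the Minty condition. Exchanging the players and negating $f$ preserves all assumptions, so we often prove statements for $x$ only.

**Lemma 1 (Median of means [22]).** *Let $\zeta$ be a random vector in a Euclidean space with $\mathbb E\|\zeta-\mathbb E\zeta\|^2\le s^2$. From $O((1+s^2/t^2)\log(2/\beta))$ independent copies, one can compute an estimate that lies within $t$ of $\mathbb E\zeta$ with probability at least $1-\beta$.*

We call this a *robust estimate with tolerance $t$*. Given an accuracy parameter $\xi>0$, a *batch mean* is the average of $\lceil1+\nu^2/\xi^2\rceil$ fresh gradient samples. It is conditionally unbiased, with variance at most $\xi^2$.

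**Convention.** In the analysis, any robust estimate that misses its tolerance is replaced by the exact quantity. In this modified execution all robust estimates are accurate, and batch means remain conditionally unbiased. We bound its numbers of estimates and oracle calls by deterministic quantities. The actual scheme is aborted, returning its starting point, if it would exceed those bounds. If the bound on the number of robust estimates is $M$, we take $\beta=1/(8M)$. The two executions then agree with probability at least $7/8$.

Throughout, $\gamma\triangleq1/(100L)$. Define
$$P_z(u,w)\triangleq f(u,w)+\frac{\|u-x\|^2-\|w-y\|^2}{2\gamma}.$$
This function is strongly convex–concave on $Z$. Let $J(z)=(J_1(z),J_2(z))$ be its saddle point and $V(z)$ its saddle value.

A *probe at $z\in Z$* approximates $J(z)$. Starting from $z^0=z$, it computes
$$z^{i+1}=\Pi_Z(z-\gamma g^i),\qquad i=0,\dots,I,$$
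where $g^i$ is a robust estimate of $F(z^i)$ with tolerance $\xi/2$, and $I$ is the least nonnegative integer with $100^{-I}\le\xi/(5LD)$. It returns $\hat z=(\hat x,\hat y)=z^{I+1}$ and $g=(g_1,g_2)=g^I$. The next lemma is proved in the Appendix.

**Lemma 2 (Envelope and probes).** *Let (A1)–(A4) hold.*

*(a) The map $J$ is $2$-Lipschitz. The function $V$ has the $(3/\gamma)$-Lipschitz gradient*
$$\nabla V(z)=\gamma^{-1}\big(x-J_1(z),\,J_2(z)-y\big),$$
*and $|V-v|\le D^2/(2\gamma)$ on $Z$.*

*(b) A probe at $z$ satisfies $\hat z=\Pi_Z(z-\gamma g)$ and*
$$\|g-F(\hat z)\|\le\xi,\qquad\|\hat z-J(z)\|\le2\gamma\xi,\qquad\operatorname{res}(\hat z)\le\|z-\hat z\|/\gamma+\xi.$$

*(c) It also satisfies $|P_z(\hat z)-V(z)|\le\gamma\xi^2$ and*
$$f(\hat z)\le f(x^*,\hat y)+\frac{\|x-x^*\|^2}{2\gamma}+\gamma\xi^2.\tag{5}$$

### 2.2 An extragradient scheme with rollback

Relation (4) suggests moving $x$ when the payoff is above $v$, and $y$ otherwise. However, the selected player may have a gradient too small to detect while the opponent is far from stationary. We then let the opponent move temporarily. These moves push the payoff further in the direction that keeps (4) applicable, and we undo them afterwards.

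Fix $0<\epsilon\le LD$ and set
$$h=\frac{\gamma\epsilon}{2},\qquad\xi=\frac{h}{100\gamma},\qquad\delta=\frac{h^2}{5\gamma}.$$

An **$x$-excursion** from $z=(x,y)\in Z$ sets $A=B=0$ and repeats the following steps.

1. Probe at the current point. Put $a=\|x-\hat x\|$ and $b=\|y-\hat y\|$. If $\max\{a,b\}\le h$, *halt the entire scheme* and output $\hat z$.
2. If $a<b$, replace $y$ by $y^+=y+(\hat y-y)/10$ and add $b^2$ to $B$.
3. If $a\ge b$, form
$$x^\circ=\hat x+\frac{3a^2}{4\gamma\langle g_1,x-\hat x\rangle}(x-\hat x),\qquad x'=\Pi_X(x-\gamma G),$$
where $G$ is a batch mean of $F_1(x^\circ,\hat y)$. Add $q\triangleq\max\{a,\|x-x'\|\}^2$ to $A$, and replace $x$ by $x^+=x+(x'-x)/10$.
4. If $A\ge B/2$, return the current $x$, the *initial* $y$, and the *charge* $A$.

A **$y$-excursion** is defined by exchanging the players. By Lemma 2(b), an output in step 1 has residual at most $\epsilon/\sqrt2+\epsilon/200\le\epsilon$.

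The projection inequality for $\hat x$ reads
$$\gamma\langle g_1,u-\hat x\rangle\ge\langle x-\hat x,u-\hat x\rangle\qquad\forall u\in X.\tag{6}$$
Taking $u=x$ gives $\gamma\langle g_1,x-\hat x\rangle\ge a^2$. Thus $x^\circ$ is well defined and lies between $\hat x$ and $x$. All iterates remain in $Z$.

**Lemma 3 (One iteration).**

*(a) Step 2 increases $V$ by at least $0.08\,b^2/\gamma$. Step 3 decreases $V$ by at most $0.12\,q/\gamma$.*

*(b) If step 3 is taken at a point with $V(z)\ge v-\delta$, then, conditionally on the history before $G$ is drawn,*
$$\mathbb E\big[\|x^+-x^*\|^2+q/100\big]\le\|x-x^*\|^2.$$

*Proof.* (a) In step 2 we have $\gamma\xi\le b/100$. By Lemma 2, the increase is at least
$$\frac{b^2-2\gamma\xi b}{10\gamma}-\frac{3b^2}{200\gamma}\ge\frac{0.08\,b^2}{\gamma}.$$
In step 3 we have $\gamma\xi\le a/100$, so $\|\nabla_xV(z)\|\le1.02a/\gamma$. Since $\|x^+-x\|\le\sqrt q/10$, the decrease is at most $(0.102+0.015)q/\gamma$.

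(b) By construction, $\gamma\langle g_1,x^\circ-\hat x\rangle=3a^2/4$ and $\|x^\circ-\hat x\|\le a$. Smoothness gives
$$f(x^\circ,\hat y)\ge f(\hat z)+\frac{3a^2}{4\gamma}-\xi a-\frac L2a^2\ge f(\hat z)+\frac{0.735\,a^2}{\gamma}.$$
Lemma 2(c) gives $f(\hat z)\ge V(z)-\gamma\xi^2-a^2/(2\gamma)$. Hence $f(x^\circ,\hat y)\ge V(z)+a^2/(5\gamma)\ge v$, and (4) yields
$$\mathbb E\langle G,x^\circ-x^*\rangle\ge0.\tag{7}$$

Let $\eta=\gamma\|G-g_1\|$. Then $\|x'-\hat x\|\le\eta$ and $(\mathbb E\eta^2)^{1/2}\le\gamma(2\xi+La)\le0.03a$. Using (6) with $u=x'$,
$$\begin{aligned}\gamma\langle G,x'-x^\circ\rangle&=\gamma\langle g_1,x'-\hat x\rangle-\tfrac34a^2+\gamma\langle G-g_1,x'-x^\circ\rangle\\&\ge-a\eta-\tfrac34a^2-\eta(a+\eta).\end{aligned}$$
The projection inequality for $x'$ gives $\langle x-x',x'-x^*\rangle\ge\gamma\langle G,x'-x^*\rangle$. Also $\|x-x'\|^2\ge a^2-2a\eta$. Combining these three bounds,
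$$\langle x-x',x-x^*\rangle\ge\tfrac14a^2-4a\eta-\eta^2+\gamma\langle G,x^\circ-x^*\rangle.$$
By (7), the right side has expectation at least $a^2/8$. Finally,
$$\|x^+-x^*\|^2+\frac q{100}\le\|x-x^*\|^2-\frac15\langle x-x',x-x^*\rangle+\frac q{50}.$$
Since $\mathbb Eq\le\mathbb E(a+\eta)^2\le1.1a^2$ and $1.1/50<1/40$, the claim follows. ∎

**Lemma 4 (One excursion).** *An $x$-excursion has at most $75D^2/h^2+1$ iterations. If it returns a charge $A$, then $A>h^2$ and it had at most $3A/h^2$ iterations. If it starts at $z$ with $V(z)\ge v-\delta$, its final point $\tilde x$ and charge satisfy*
$$\mathbb E\big[\|\tilde x-x^*\|^2+A/100\big]\le\|x-x^*\|^2.$$
*If the scheme halts during the excursion, $\tilde x$ and $A$ denote their values at that moment.*

*Proof.* At the start of each iteration, $A\le B/2$. By Lemma 3(a), $V$ then exceeds its initial value by at least
$$(0.08B-0.12A)/\gamma\ge0.02B/\gamma\ge0.$$
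The oscillation of $V$ on $Z$ is at most $D^2/\gamma$. Hence $B\le50D^2$ and $A+B\le75D^2$ at the start of each iteration. Every completed iteration adds more than $h^2$ to $A+B$, which proves the first bound.

A return can only follow step 3, and then $A+B\le3A$. This proves the second statement.

Since $V$ is at least its initial value at the start of each iteration, Lemma 3(b) applies to every step 3. Optional stopping at a bounded time proves the last statement. ∎

### 2.3 Locating the value of the game

Two difficulties remain. The value $v$ is unknown, and estimating $V$ afresh before each excursion would cost order $\epsilon^{-6}$ samples in total. We address the first by bisection. For the second, we average each iterate slightly with an earlier one. This controls the squared displacements on all dyadic time scales, so that $V$ can be tracked cheaply through differences.

Fix $z_0\in Z$. The scheme uses only payoff differences, so we may normalize $V(z_0)=0$. Set
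$$\ell=\Big\lceil\log_2\frac{D^2}{\gamma\delta}\Big\rceil+1,\qquad\bar W=64\ell D^2,\qquad N=\Big\lceil\frac{200\bar W}{h^2}\Big\rceil.$$
Let $H$ be the number of binary digits of $N$, and put $\alpha=1/(2H)$. For $t\ge1$, let $\pi(t)$ be $t$ minus the largest power of two dividing $t$.

A **run at level $c$** starts at $z_0$ with $W_x=W_y=0$ and $\hat V_0=0$. It probes at $z_0$ to obtain $\hat z_0$. For $t=1,2,\dots$ it does the following.

1. From $z_{t-1}$, make an $x$-excursion if $\hat V_{t-1}\ge c$, and a $y$-excursion otherwise. Call the returned point $\tilde z_t$. Add one hundredth of the charge to $W_x$ or $W_y$, respectively.
2. Set $z_t=(1-\alpha)\tilde z_t+\alpha z_{\pi(t)}$. Add $\alpha\|\tilde x_t-x_{\pi(t)}\|^2$ to $W_x$, and $\alpha\|\tilde y_t-y_{\pi(t)}\|^2$ to $W_y$.
3. If $W_x>\bar W$, end with the verdict *low*. Otherwise, if $W_y>\bar W$, end with the verdict *high*.
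4. Probe at $z_t$ to obtain $\hat z_t$. Robustly estimate $P_{z_t}(\hat z_t)-P_{z_{\pi(t)}}(\hat z_{\pi(t)})$ with tolerance $\delta/(4H)$. Add the estimate to $\hat V_{\pi(t)}$ to obtain $\hat V_t$.

In step 4, only the difference $f(\hat z_t)-f(\hat z_{\pi(t)})$ needs sampling. Each completed excursion adds more than $h^2/100$ to $W_x+W_y$, so a run ends by $t=N$. The chain $t,\pi(t),\pi(\pi(t)),\dots,0$ has at most $H$ links. Lemma 2(c) therefore gives
$$|\hat V_t-V(z_t)|\le\delta/4+2\gamma\xi^2\le\delta/2.\tag{8}$$

**Lemma 5 (Reliability of a verdict).** *If $c\ge v-\delta/2$, the verdict "low" has probability at most $1/(16\ell)$. If $c\le v+\delta/2$, the same holds for "high".*

*Proof.* Suppose $c\ge v-\delta/2$. By (8), every $x$-excursion starts where $V\ge v-\delta$, so Lemma 4 applies. A $y$-excursion returns $x$ unchanged.

For the analysis, treat an interrupted excursion as if it had returned. After the run ends, continue the averaging recursion up to $t=N$, with $\tilde z_t=z_{t-1}$ and no further additions to $W_x$. Let $d_t=\mathbb E\|x_t-x^*\|^2$, and let $u_t$ be the expected increment of $W_x$ at time $t$. We have the identity
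$$\|x_t-x^*\|^2=(1-\alpha)\|\tilde x_t-x^*\|^2+\alpha\|x_{\pi(t)}-x^*\|^2-\alpha(1-\alpha)\|\tilde x_t-x_{\pi(t)}\|^2.$$
Together with Lemma 4, it gives
$$d_t+(1-\alpha)u_t\le(1-\alpha)d_{t-1}+\alpha d_{\pi(t)}.\tag{9}$$

Consider an auxiliary Markov chain that starts at $N$ and stops at $0$. From $t$, it moves to $t-1$ with probability $1-\alpha$, and to $\pi(t)$ with probability $\alpha$. Let $p_t$ be the probability that it visits $t$. Unrolling (9) gives
$$d_N+(1-\alpha)\sum_{t=1}^Np_tu_t\le d_0\le D^2.$$
The chain misses $t$ only by jumping from some $s$ with $\pi(s)<t<s$. For each $j$, the intervals $(\pi(s),s]$ of length $2^j$ are disjoint. There are thus at most $H$ such $s$, and $p_t\ge1-\alpha H=1/2$. It follows that $\mathbb EW_x=\sum_tu_t\le4D^2$. Markov's inequality proves the first claim, and the second is symmetric. ∎

The **switching scheme** starts with the interval $[-D^2/(2\gamma),D^2/(2\gamma)]$ and makes up to $\ell$ runs, each at the midpoint of the current interval. It keeps the upper half after *low* and the lower half after *high*. If it never halts inside an excursion, it returns $z_0$.

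**Proposition 1 (Complexity under Sion's hypotheses).** *Let (A1)–(A4) hold and let $0<\epsilon\le LD$. With probability at least $3/4$, the switching scheme outputs $\hat z\in Z$ with $\operatorname{res}(\hat z)\le\epsilon$. It uses*
$$\tilde O\Big(\frac{L^2D^2}{\epsilon^2}+\frac{\nu^2L^2D^2}{\epsilon^4}\Big)$$
*oracle calls, where $\tilde O$ hides an absolute constant and a fixed power of $\log(2LD/\epsilon)$.*

*Proof.* The initial interval contains $v$ by Lemma 2(a). Apply Lemma 5 to each run, conditionally on the past. With probability at least $7/8$, every verdict *low* has $v>c+\delta/2$ and every verdict *high* has $v<c-\delta/2$.

On this event, the interval always contains $v$. At the $\ell$-th run its length is at most $\delta$, so neither verdict is possible. The scheme must therefore halt inside an excursion, and its output has residual at most $\epsilon$. The Convention costs a further $1/8$ in probability.

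We now count the calls in one run. Before the last excursion, $W_x+W_y\le2\bar W$. By Lemma 4, the total number of excursion iterations is at most
$$600\bar W/h^2+75D^2/h^2+1=\tilde O(L^2D^2/\epsilon^2).$$
There are at most $N$ further probes. Each probe or batch mean costs $\tilde O(1+\nu^2/\epsilon^2)$ calls.

For the times $t$ at which step 4 is reached, $\sum_t\|z_t-z_{\pi(t)}\|^2\le2\bar W/\alpha$. Lemma 2 gives $\|\hat z_t-\hat z_{\pi(t)}\|\le2\|z_t-z_{\pi(t)}\|+4\gamma\xi$. Hence
$$\sum_t\|\hat z_t-\hat z_{\pi(t)}\|^2=\tilde O(D^2).\tag{10}$$
By (3) and Lemma 1, the payoff differences cost $\tilde O(N+\nu^2D^2/\delta^2)$ calls. Since $\delta=\epsilon^2/(2000L)$ and there are at most $\ell$ runs, the bound follows. ∎

**Remark:** Proposition 1 also holds with the oracle of [1], which returns one sample of $F$ at one point. To estimate $f(z)-f(z')$, average independent sampled directional derivatives at $k$ equally spaced points of the segment. The bias is at most $L\|z-z'\|^2/k$ and the variance is at most $\nu^2\|z-z'\|^2/k$. A median of such averages is a robust estimate. By (10), controlling the bias adds only $\tilde O(LD^2/\delta)=\tilde O(L^2D^2/\epsilon^2)$ calls.

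**Corollary 1 (Almost-sure convergence).** *Let (A1)–(A4) hold and put $\epsilon_j=2^{-j}LD$. For each $j\ge1$, run $j$ independent copies of the scheme with accuracy $\epsilon_j$. At each output, robustly estimate $F$ with tolerance $\epsilon_j$ and failure probability $4^{-j}$. Let $z^{(j)}$ be the output with the least estimated residual.*

*Then, almost surely, $\operatorname{res}(z^{(j)})\le3\epsilon_j$ for all large $j$, and every limit point solves (1). If $f$ is pseudoconvex–pseudoconcave, the distance from $z^{(j)}$ to the set of saddle points tends to zero almost surely.*

*Proof.* At a fixed $z$, the residual is $1$-Lipschitz in the vector $F(z)$. Thus $\operatorname{res}(z^{(j)})>3\epsilon_j$ has probability at most $(j+1)4^{-j}$, and the Borel–Cantelli lemma applies. For every $z\in Z$,
$$\langle F(z^{(j)}),z-z^{(j)}\rangle\ge-D\operatorname{res}(z^{(j)}),$$
so limit points solve (1). For pseudoconvex–pseudoconcave $f$, solutions of (1) are saddle points. Compactness completes the proof. ∎

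## 3. Optimal rate statements

In this section, $f$ satisfies $(Q_\sigma)$ with $0<\sigma\le L$, and $\kappa\triangleq L/\sigma$. Apply $(Q_\sigma)$ along segments starting at $x^*$ or $y^*$, and integrate. This gives
$$f(x,y^*)\ge v+\frac\sigma2\|x-x^*\|^2,\qquad f(x^*,y)\le v-\frac\sigma2\|y-y^*\|^2.\tag{11}$$
In particular, the saddle point is unique.

### 3.1 Upper bound

Here excursions are unnecessary. We describe one *stage*, which starts from $z_0$ with $\|x_0-x^*\|\le r$ and $\|y_0-y^*\|\le r$, and halves both bounds.

During the stage, replace $X$ and $Y$ by their intersections with the balls of radius $r$ about $x_0$ and $y_0$. The assumptions and the saddle point are preserved, and probes may use the diameter bound $3r$. Normalize $f(z_0)=0$. For $p\in(0,1)$, reset the parameters to
$$\delta=\frac{\sigma r^2}{400},\qquad T=\Big\lceil\frac1{\gamma\sigma}\ln\frac{r^2}{p\gamma\delta}\Big\rceil,\qquad\xi=\frac{pr}{200\gamma(2T+1)}.$$
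Since $\gamma T\ge1/\sigma$, we have $\xi\le p\sigma r/400$ and $\gamma\xi^2\le\delta$.

A **trial at level $c$** starts at $z_0$ and makes $2T+1$ iterations. Each iteration probes at the current $z$ and computes a robust estimate $\hat f$ of $f(\hat z)-f(z_0)$ with tolerance $\delta$. It then draws a batch mean $G=(G_1,G_2)$ of $F(\hat z)$ and moves one player:
$$x\leftarrow\Pi_X(x-\gamma G_1)\quad\text{if }\hat f\ge c,\qquad\quad y\leftarrow\Pi_Y(y-\gamma G_2)\quad\text{if }\hat f<c.$$
Exactly one player moves more than $T$ times. For each iteration, put $e=\xi+\|G-F(\hat z)\|$.

Call an $x$-move *valid* if $f(\hat z)\ge f(x^*,\hat y)$. Validity is determined before $G$ is drawn. Adding the projection inequalities for $\hat x$ and the new point $x^+$, and applying Young's inequality, gives the usual extragradient estimate
$$\|x^+-x^*\|^2\le\|x-x^*\|^2-2\gamma\langle G_1,\hat x-x^*\rangle-\|x-\hat x\|^2+\gamma^2\|G_1-g_1\|^2.\tag{12}$$
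For a valid move, $\langle F_1(\hat z),\hat x-x^*\rangle\ge\sigma\|\hat x-x^*\|^2$. Since $2\gamma\sigma\le1$, it follows that
$$\mathbb E\|x^+-x^*\|^2\le(1-\gamma\sigma)\|x-x^*\|^2+2\gamma^2\xi^2.\tag{13}$$
We can also apply (12) with $F_1(\hat z)$ in place of $G_1$. Nonexpansiveness of the projection then gives, for a valid move, the pathwise bounds
$$\|x^+-x^*\|\le\|x-x^*\|+\gamma e,\qquad\|x^+-\hat x\|\le\gamma e.\tag{14}$$

**Lemma 6 (One trial).** *With probability at least $1-3p$, all of the following hold.*

*(a) If $x$ moves more than $T$ times, some probe has $\frac\sigma2\|\hat y-y^*\|^2\le v-c+3\delta$.*

*(b) If $y$ moves more than $T$ times, some probe has $\frac\sigma2\|\hat x-x^*\|^2\le c-v+3\delta$.*

*(c) The sum of $\gamma e$ over all iterations is at most $r/100$.*

*Proof.* Let $U_i$ be $\|x-x^*\|^2$ after the $i$-th $x$-move, provided that the first $i$ such moves occur and are valid. Otherwise let $U_i=0$. By (13), $\mathbb EU_i\le(1-\gamma\sigma)\mathbb EU_{i-1}+2\gamma^2\xi^2$. Hence
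$$\mathbb EU_T\le r^2\exp(-\gamma\sigma T)+2\gamma\xi^2/\sigma\le2p\gamma\delta,$$
and $U_T\le2\gamma\delta$ with probability at least $1-p$.

Suppose this event holds and $x$ moves more than $T$ times. We claim that some $x$-move has $f(\hat z)\le f(x^*,\hat y)+2\delta$. Any invalid move has this property. If the first $T$ moves are valid, then (5) gives it at move $T+1$. At that move, (11) yields
$$c-\delta\le f(\hat z)\le v-\frac\sigma2\|\hat y-y^*\|^2+2\delta.$$
This proves (a), and (b) is symmetric. The sum in (c) has expectation at most $2\gamma\xi(2T+1)=pr/100$. Markov's inequality and a union bound finish the proof. ∎

The stage consists of three steps.

1. Probe at $z_0$, and let $c_0$ be a robust estimate of $f(\hat z)-f(z_0)$ with tolerance $\delta$. Set $c_\pm=c_0\pm r^2/(2\gamma)$.
2. While $c_+-c_->\delta$, make a trial at the midpoint $c$. Set $c_-=c$ if $x$ moved more than $T$ times, and $c_+=c$ otherwise.
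3. Make a trial at $c_++7\delta$ and keep its last $\hat x$. Make a trial at $c_--7\delta$ and keep its last $\hat y$. Return this pair.

**Proposition 2 (Rate under strong quasiconvexity–quasiconcavity).** *Let (A1)–(A3) and $(Q_\sigma)$ hold, and let $0<\epsilon\le D$. Run $S=\lceil\log_2(2D/\epsilon)\rceil$ stages with $r=D,D/2,\dots$, using $p=1/(24S\ell')$, where $\ell'=\lceil\log_2(40000\kappa)\rceil+2$. With probability at least $3/4$, the result satisfies $\|z-z^*\|\le\epsilon$. The number of oracle calls is*
$$\tilde O\Big(\kappa+\frac{\kappa\nu^2}{\sigma^2\epsilon^2}\Big),$$
*where $\tilde O$ hides an absolute constant and a fixed power of $\log(2\kappa D/\epsilon)$.*

*Proof.* Since $r^2/(\gamma\delta)=40000\kappa$, a stage has at most $\ell'$ trials. Consider a stage whose starting bounds hold and whose trials all satisfy the conclusions of Lemma 6.

*The bisection.* By (5) and its symmetric form, step 1 ensures
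$$c_--3\delta\le v\le c_++3\delta.$$
Parts (a) and (b) of Lemma 6 imply $c\le v+3\delta$ and $c\ge v-3\delta$, respectively. Thus step 2 preserves these bounds.

*A good probe.* The level $c=c_++7\delta$ satisfies $v+4\delta\le c\le v+11\delta$. In this trial every $x$-move is valid, because $f(\hat z)\ge c-\delta\ge v$. By Lemma 6(a), $x$ moves at most $T$ times. Lemma 6(b) then provides a probe with
$$\|\hat x-x^*\|\le\sqrt{28\delta/\sigma}\le0.27r.\tag{15}$$

*Later probes.* Let $\Gamma(x)=\Pi_X(x-\gamma F_1(z^*))$. This map is nonexpansive and fixes $x^*$. Every probe satisfies
$$\|\hat x-\Gamma(x)\|\le\gamma(\xi+3Lr)\le0.04r.\tag{16}$$
Starting from the probe in (15), all probes up to and including that of the next $x$-move use the same $x$. By (16), they satisfy $\|\hat x-x^*\|\le0.35r$. If such a move occurs, (14) and Lemma 6(c) give $\|x-x^*\|\le0.36r$ from then on. By (16), subsequent probes satisfy $\|\hat x-x^*\|\le0.4r$.

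The returned $\hat x$ is therefore within $r/2$ of $x^*$. The argument for $\hat y$ is symmetric.

*Probability and cost.* The probability that some stage fails is at most $3pS\ell'=1/8$, and the Convention adds $1/8$. Otherwise, each block ends within $\epsilon/2$ of its target. A stage has $\tilde O(\kappa)$ iterations. By (3) and Lemma 1, each costs
$$\tilde O\big(1+\nu^2/\xi^2+\nu^2r^2/\delta^2\big)=\tilde O\big(1+\nu^2/(\sigma^2r^2)\big)$$
calls. Every radius used exceeds $\epsilon/2$, which gives the stated bound. ∎

### 3.2 Lower bound

The factor $\kappa$ in the statistical term has a concrete cause. The minimizer's optimal strategy can depend on a narrow peak in the opponent's payoff. To find $x^*$ within $\epsilon$, one must then locate $y^*$ within order $\epsilon/\sqrt\kappa$.

**Proposition 3 (Optimality of the statistical term).** *Let $\sigma,\nu>0$, $\kappa=L/\sigma\ge256$ and $0<\epsilon\le D/6$. Let $K$ be a positive integer with*
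$$K\le2^{-15}\frac{\kappa\nu^2}{\sigma^2\epsilon^2}.$$
*There are sets $X\subset\mathbb R$ and $Y\subset\mathbb R^{16K}$ with the following property. For every randomized method making at most $K$ oracle calls, there is a game satisfying (A1)–(A3) and $(Q_\sigma)$ on which the method returns a point within $\epsilon$ of $z^*$ with probability at most $5/8$.*

*Proof.* Put
$$a=2\epsilon,\qquad\rho=\frac{8a}{\sqrt\kappa},\qquad p=\frac{16\sigma^2\rho^2}{\nu^2},\qquad n=16K.$$
Then $2\rho\le a$ and $Kp\le1/8$. Let $X=[-a,a]$, and let $Y$ be the ball of radius $a$ about the origin of $\mathbb R^n$. Thus $\operatorname{diam}Z\le6\epsilon\le D$.

Let $\chi(u)=(1-\|u\|^2)_+^2$. Its gradient has norm at most $2$ and is $8$-Lipschitz. For a sign $s\in\{-1,1\}$ and a point $\theta=2\rho e_i$, where $e_i$ is a coordinate vector, define
$$f(x,y;\omega)=\sigma x^2-\sigma\|y\|^2+\frac{2\sigma\omega}{p}\langle\theta,y\rangle+2\sigma a(a-sx)\,\chi\Big(\frac{y-\theta}{\rho}\Big),$$
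with $\omega\sim\operatorname{Bernoulli}(p)$. Up to a constant, its expectation is
$$f(x,y)=\sigma x^2-\sigma\|y-\theta\|^2+2\sigma a(a-sx)\,\chi\Big(\frac{y-\theta}{\rho}\Big).$$

*The assumptions.* The gradient variance is at most $16\sigma^2\rho^2/p=\nu^2$. The Lipschitz constant of $F$ is at most
$$2\sigma+\frac{4\sigma a}{\rho}+\frac{32\sigma a^2}{\rho^2}=2\sigma+\frac{\sigma\sqrt\kappa}{2}+\frac L2\le L.$$
The payoff is $2\sigma$-strongly convex in $x$, which gives the first half of $(Q_\sigma)$.

Since $a-sx\ge0$ on $X$, the payoff is strictly decreasing in $\|y-\theta\|$. Moreover, $F_2(z)=\lambda(z)(y-\theta)$ with $\lambda(z)\ge2\sigma$. If $f(x,w)\ge f(x,y)$, then $\|w-\theta\|\le\|y-\theta\|$, and so $\langle y-\theta,y-w\rangle\ge\frac12\|y-w\|^2$. This gives the second half of $(Q_\sigma)$. The saddle point is $z^*=(sa,\theta)$.

*Indistinguishability.* Choose $s$ and $i$ uniformly and independently. Compare the method with a *null execution* that has the same internal randomness and receives all answers from $\sigma x^2-\sigma\|y\|^2$. The null execution is independent of $(s,i)$.

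The two executions agree unless some sample has $\omega=1$, or some null query has $\|y-\theta\|\le\rho$. The first event has probability at most $Kp\le1/8$. The $n$ possible balls about $\theta$ are disjoint, so the second has probability at most $2K/n=1/8$.

These events and the null output are jointly independent of $s$. A fixed output is within $\epsilon$ of $z^*$ for at most one sign. The average success probability is therefore at most $\frac14+\frac34\cdot\frac12=\frac58$. Some choice of $(s,i)$ satisfies this bound. ∎

**Remark:** For $\kappa\ge256$ and $\epsilon\le\min\{D/6,\nu/\sigma\}$, Propositions 2 and 3 determine the minimax complexity over all randomized methods, up to logarithms. When $\nu=0$, our scheme is deterministic and uses $\tilde O(\kappa)$ calls. Deterministic first-order methods need $\Omega(\kappa)$ calls already on strongly convex–concave problems [23].

**Remark:** The same construction explains why Proposition 1 concerns the residual and not the duality gap. Let $X$ be a point and $Y$ the unit ball of $\mathbb R^n$. For $0<\tau\le1$ and $\omega\sim\operatorname{Bernoulli}(\tau^2)$, take
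$$f(y;\omega)=-\tau\|y\|^2+(2\omega/\tau)\langle e_i,y\rangle+\chi\big(2(y-e_i)\big).$$
The expected payoff is pseudoconcave, with $L\le34$ and $\nu\le2$. Every point farther than $1/2$ from $e_i$ has gap at least $1$. For uniformly random $i$, the coupling above shows that $K$ calls produce a closer point with probability at most $K\tau^2+(2K+1)/n$. This can be made arbitrarily small. Hence no sample bound for the gap can depend only on $L$, $D$, $\nu$ and the accuracy.

## 4. Concluding remarks

For smooth two-player zero-sum games, the hypotheses of Sion's theorem suffice for dimension-free stochastic approximation. The sample bound has the order known under the weak Minty condition, although that condition may fail. In the strong case, the noise-free complexity matches that of strongly convex–concave games up to logarithms, while the statistical complexity is larger by a factor $\kappa$.

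We have not shown that the exponent in Proposition 1 is optimal. Its proof uses quasiconvexity only through the existence of a saddle point and relation (4), so further structure might permit a faster method. It also remains open whether polynomially many samples suffice when only one player's problem is quasiconcave.

## 5. Appendix

**Proof of Lemma 2.** (a) The optimality conditions for $P_z$ identify $J(z)$ as the fixed point of $w\mapsto\Pi_Z(z-\gamma F(w))$. This map is a contraction with factor $1/100$. Hence $\|J(z)-J(z')\|\le\|z-z'\|/0.99$.

The saddle inequalities give
$$(P_{z'}-P_z)\big(J_1(z'),J_2(z)\big)\le V(z')-V(z)\le(P_{z'}-P_z)\big(J_1(z),J_2(z')\big).$$
The difference $P_{z'}-P_z$ contains only the explicit quadratic terms. Continuity of $J$ yields the gradient formula, and its Lipschitz bound follows from that of $J$. For $z\in Z$,
$$V(z)\le\max_{w\in Y}P_z(x^*,w)\le v+\frac{D^2}{2\gamma}.$$
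The lower bound is symmetric.

(b) Induction gives $\|z^i-J(z)\|\le100^{-i}D+\gamma\xi$. Therefore
$$\|g-F(\hat z)\|\le\frac\xi2+2L\big(100^{-I}D+\gamma\xi\big)\le\xi.$$
Nonexpansiveness gives $\|\hat z-J(z)\|\le\gamma\xi+\gamma L\|\hat z-J(z)\|$, which proves the second bound. The third follows from $(z-\hat z)/\gamma-g\in N_Z(\hat z)$.

(c) The function $P_z(\cdot,\hat y)$ is strongly convex with modulus at least $1/(2\gamma)$. By the projection inequality (6), for every $u\in X$,
$$P_z(u,\hat y)\ge P_z(\hat z)-\xi\|u-\hat x\|+\frac{\|u-\hat x\|^2}{4\gamma}\ge P_z(\hat z)-\gamma\xi^2.$$
Taking $u=x^*$ gives (5). Minimizing over $u$ gives $V(z)\ge P_z(\hat z)-\gamma\xi^2$. The opposite bound is symmetric. ∎

**Example 1.** Write the payoff (2) as $f=xy+\tau\psi$, and let $M=\max|\partial_x\psi|$ on $[-2,2]^2$.

If $|y|\ge(M+1)\tau$, then $\partial_xf(\cdot,y)$ has constant sign and magnitude at least $\tau$. As $|x-u|\le4$, the first half of $(Q_{\tau/4})$ holds. If $|y|<(M+1)\tau$ and $\tau$ is small, then $\partial_{xx}f=\tau(1+O(y^2))\ge\tau/2$, and it holds again. The identity $f(y,-x)=-f(x,y)$ gives the second half.

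Since $F(0)=0$, the origin is the unique solution. However,
$$\langle F(z),z\rangle=\tau\|z\|^2(1-16x^2y^2),$$
which is negative at $(1,1)$. Thus the Minty condition fails.

In polar coordinates $(R,\phi)$, let $\Lambda=\frac12R^2+\frac\tau2R^6\sin4\phi$. Using $16x^2y^2=2R^4(1-\cos4\phi)$, we find
$$\langle\nabla\Lambda,-F\rangle=\tau R^2(2R^4-1)+O(\tau^2)>0\qquad\text{for }1\le R\le\tfrac32.$$
In this annulus, an extragradient step with steplength $t$ maps $z$ to $z-tF(z)+O(t^2)$. For all sufficiently small $t$, it therefore increases $\Lambda$. Since $\Lambda=\frac98+O(\tau)$ on the outer circle and $\Lambda=\frac12+O(\tau)$ on the inner one, the iterates cannot cross the annulus inward.

Finally, replace $f$ by $\varphi\circ f$, where $\varphi$ is smooth, $\varphi'>0$ and $\varphi'(0)=1$. This preserves $(Q_\sigma)$ for some $\sigma>0$, multiplies $F$ by $\varphi'(f)$, and leaves $L\ge1$. Since $f(1,1)=1$, the weak Minty inequality at $(1,1)$ forces $\rho L\to\infty$ as $\varphi'(1)\to0$.
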